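\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How much shear does a naked singularity need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spherical collapse of an adiabatic perfect fluid whose sound speed has a nonzero limit at high density. We prove that if the ratio of shear to expansion stays below $1/(2\sqrt3)$ by a fixed margin near the central singularity, then trapped spheres form before the singularity and arbitrarily close to the center. The singularity is then not even locally naked. Neither self-similarity nor a series expansion is assumed, and the constant does not depend on the equation of state. The constant is optimal: in the relativistic Larson-Penston collapse, which is naked, the ratio is strictly less than $1/(2\sqrt3)$ at every event before the singular time. Pressure is essential, since dust violates the bound.
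\end{abstract}

\maketitle

\section{Introduction}

A spherical cloud that collapses from regular data does not always hide its singularity. This is well established for inhomogeneous dust~\cite{dust}. It also happens for a perfect fluid with $p=k\rho$ and small $k$, where a self-similar example was found numerically by Ori and Piran~\cite{op} and constructed rigorously by Guo, Had\v zi\'c and Jang~\cite{ghj}. One would like to know which feature of the motion is responsible.

Joshi, Dadhich and Maartens~\cite{jdm} proposed that it is the shear. For marginally bound dust they related the fall-off of the initial shear at the center to the delay of the apparent horizon. For a special class of models with pressure they found that zero shear leads to a black hole. The zero-shear statement was later extended to general stresses~\cite{free}. Other work has examined the role of shear in general dust collapse~\cite{mnt}, the role of the Weyl curvature~\cite{weyl}, and the behavior of the density near a singular fluid center~\cite{dens}. For matter with pressure, what emerges about the shear is that it cannot vanish identically. As far as we know, it has remained open whether an arbitrarily small amount can expose the singularity.

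Our purpose is to answer this question for perfect fluids, and to find the exact amount required. We show that the shear must reach the level at which the fluid no longer contracts in every direction. The reason is that weaker shear forces the infall near the center to be slow. Sound waves then keep the core close to hydrostatic equilibrium, and a sequence of equilibrium cores cannot contract monotonically to infinite density.

We use comoving coordinates and units with $8\pi G=1$ and unit speed of light:
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\psi}dr^2+R^2d\Omega^2 .
\end{equation}
Let $D_t=e^{-\nu}\partial_t$ and $D_r=e^{-\psi}\partial_r$, and let a prime denote $\partial_r$. With $F$ twice the Misner-Sharp mass, put
\begin{gather*}
U=D_tR,\qquad \Gamma=D_rR,\qquad a=D_r\nu,\\
H_r=D_t\psi,\qquad H_\perp=U/R,\\
\mu=F/R,\qquad w=\rho R^2,\qquad P=pR^2 .
\end{gather*}
The expansion and the shear scalar, $\sigma^2=\frac12\sigma_{ab}\sigma^{ab}$, are
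\begin{equation}
\Theta=H_r+2H_\perp,\qquad \sigma=|H_r-H_\perp|/\sqrt3 .
\end{equation}
The field equations are~\cite{ms}
\begin{gather}
\Gamma^2=1+U^2-\mu, \label{gam}\\
D_rF=\rho R^2\Gamma,\qquad D_tF=-pR^2U, \label{mass}\\
D_rU=\Gamma H_r,\qquad D_t\Gamma=Ua, \label{mom}\\
D_tU=\Gamma a-\frac{\mu+P}{2R}, \label{acc}\\
D_t\rho=-(\rho+p)\Theta,\qquad D_rp=-(\rho+p)a . \label{eul}
\end{gather}
At a regular center $R=F=U=0$, $\Gamma=1$ and $H_r=H_\perp$.

The flow is adiabatic, but the entropy may vary from shell to shell. The equation of state is thus a smooth positive function $\rho(p,r)$ for $p>0$, with sound speed $c=(\partial\rho/\partial p)^{-1/2}\in(0,1]$. Writing $g=p/[c(\rho+p)]$, we assume that as $p\to\infty$, uniformly in $r$,
\begin{equation}\label{eos}
c^2\to k\in(0,1],\qquad \partial g/\partial r=O(1).
\end{equation}
It follows that $p/\rho\to k$ and $g\to\sqrt k/(1+k)$. The second condition is empty for a barotropic fluid. The class includes $p=k\rho$, the bag model, the degenerate Fermi gas, and ideal gases of adiabatic index $1<\gamma\le2$ with any smooth entropy profile.

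Let $t_0$ be the time at which the regular center ends. By a \emph{core} we mean a region
\begin{equation}
t_1\le t<t_0,\qquad 0\le r\le r_1,
\end{equation}
in which the solution is smooth and $p>0$. A core is \emph{untrapped} if $\mu<1$ throughout it. In that case Eq.~(\ref{gam}) gives $\Gamma>|U|$, so that $R'>0$ and $F>0$ for $r>0$. The center \emph{becomes singular} if the density is unbounded in every core.

The singularity is \emph{locally naked} if an outgoing causal curve leaves it and enters the regular spacetime. That is, for some $r_1>0$ there is a causal curve $t=t_\gamma(r)\ge t_0$, $0<r\le r_1$, on which $t$ increases with $r$, and the solution is smooth for $0<r\le r_1$, $t_1\le t\le t_\gamma(r)$.

Consider first what nakedness implies when the fluid is infalling, $U\le0$, in a core. We may use the same $t_1$ and $r_1$ for the core and for the curve. Let $R_{\min}>0$ be the least value of $R$ on the shell $r=r_1$ for $t_1\le t\le t_\gamma(r_1)$. Suppose that $\mu\ge1$ at an event $(t,r)$ of the core. Then $U+\Gamma\le0$ there, so the outgoing radial light ray from this event is not expanding. By the Raychaudhuri equation $R$ is a concave function of the affine parameter, and so it never increases along the ray. The ray cannot cross $t=t_\gamma(r)$, and it therefore reaches $r=r_1$. Hence
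\[
R_{\min}\le R(t,r)\le R(t_1,r),
\]
which is false for small $r$. We conclude:

(A) \emph{If the singularity is locally naked and $U\le0$ in some core, then there is an untrapped core.}

To rule out a naked singularity in an infalling fluid, it is therefore enough to find trapped spheres in every core.

\section{Inhomogeneous perfect fluid}

Suppose that $\Theta<0$ on the central worldline, and that in some core
\begin{equation}\label{shear}
\sigma\le\kappa|\Theta|,\qquad 0<\kappa<\frac1{2\sqrt3}.
\end{equation}
If $H_\perp=0$ at an event, this forces $H_r=0$. Otherwise the ratio $y=H_r/H_\perp$ obeys $|y-1|\le\sqrt3\kappa|y+2|$, which gives
\begin{equation}\label{y}
0<\delta\equiv\frac{1-2\sqrt3\kappa}{1+\sqrt3\kappa}\le y<4 .
\end{equation}
By Eq.~(\ref{mom}), $U'=R'H_r$, so $|U'|\le4|R'||U|/R$. On each slice $U$ is negative near the center, and by Gronwall's inequality it has no zero with $r>0$. Thus $U<0$ for $r>0$ throughout the core. By Eq.~(\ref{mass}), $R$ decreases and $F$ increases along every shell.

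Suppose also that the core is untrapped. Then on each slice
\begin{equation}\label{slope}
\frac{d\ln|U|}{d\ln R}=y\ge\delta ,
\end{equation}
so $|U|R^{-\delta}$ is nondecreasing in $r$. We next bound it on the shell $r=r_1/2$.

For $r_1/2\le r\le r_1$ we have $R>F\ge F(t_1,r_1/2)>0$. Since $H_r\ge4H_\perp$, the quantity $e^\psi/R^4$ is nondecreasing in time. Hence $e^\psi\ge m$ on these shells, for some constant $m>0$, and
\[
m\,|U(t,r_1/2)|\le e^\psi|U|<e^\psi\Gamma=R' .
\]
Integration over $r_1/2\le r\le r_1$ gives $|U(t,r_1/2)|\le2R(t_1,r_1)/(mr_1)$. It follows that in the core $r\le r_1/2$,
\begin{equation}\label{slow}
\mu<1,\qquad 0\le-U\le CR^\delta .
\end{equation}
Here and below, $C$ denotes a constant that may change from line to line.

The main task is to show that Eq.~(\ref{slow}), with any $\delta>0$, is incompatible with a singularity. From now until statement (D) we assume only that it holds in a core, whose bounds we again call $t_1$ and $r_1$.

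We write the fluid equations along sound rays. This characteristic form is standard; see e.g.~\cite{ghj,lz} for a double null version. Let $v=-U/\Gamma\in[0,1)$ be the infall speed, and let $b=\operatorname{artanh}v$. Differentiating Eq.~(\ref{gam}) gives $D_r\Gamma=UH_r-(w-\mu)/(2R)$. With Eqs.~(\ref{mom})--(\ref{eul}) we then find
\begin{gather*}
D_tb=-a+\frac{\Gamma(\mu+P)}{2R(1-\mu)},\\
D_rb=-H_r+\frac{\Gamma v(w-\mu)}{2R(1-\mu)},\\
gD_t\ln p=-c\,\Theta,\qquad gD_r\ln p=-a/c .
\end{gather*}
A sound ray has tangent $D_t+\epsilon cD_r$, with $\epsilon=1$ if it is outgoing and $\epsilon=-1$ if it is ingoing. Along it $R$ changes at the rate $\epsilon\Gamma(c-\epsilon v)$. Both $a$ and $H_r$ cancel from the combination $g\,d\ln p-\epsilon\,db$, and we obtain the exact equations
\begin{gather}
(c-\epsilon v)\frac{dF}{dR}=R^2(c\rho+\epsilon pv), \label{rayF}\\
\begin{split}
(c-\epsilon v)R&\left(g\frac{d\ln p}{dR}-\epsilon\frac{db}{dR}\right)\\
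&=2\epsilon cv-\frac{\mu+P+\epsilon cv(w-\mu)}{2(1-\mu)} .
\end{split}\label{rayp}
\end{gather}
For $v=0$ these are the Tolman-Oppenheimer-Volkoff equations. Apart from the total derivative $db$, the corrections contain no derivatives of the velocity.

Consider therefore the static solution for $p=k\rho$ with central pressure $p_c$. In terms of
\begin{equation}\label{x}
x=R\sqrt{p_c/k},\qquad \Pi=p/p_c,
\end{equation}
it is the solution $(\mu_{\rm s},\Pi_{\rm s})$ of
\begin{align}
\mu(x)&=\frac1x\int_0^x\Pi\,\xi^2d\xi, \label{tov1}\\
\ln\Pi(x)&=-\frac{1+k}{2k}\int_0^x\frac{\mu+k\Pi\xi^2}{1-\mu}\,\frac{d\xi}{\xi}, \label{tov2}
\end{align}
on the maximal interval $0\le x<x_{\max}$ where $\mu<1$. The compactness $\mu_{\rm s}$ is known to oscillate~\cite{spiral}. We need only the fact that it is not monotone, and we include a proof.

With $s=\ln x$ and $w=\Pi x^2$, the equations become
\begin{gather*}
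\frac{d\mu}{ds}=w-\mu,\qquad \frac{dw}{ds}=wE,\\
E=2-\frac{(1+k)(\mu+kw)}{2k(1-\mu)} .
\end{gather*}
The function $E$ decreases in both $\mu$ and $w$. The only equilibrium with $w>0$ is $\mu=w=\mu_\infty\equiv4k/(1+6k+k^2)$. Its linearization has trace $-(1+3k)/(1+k)$ and determinant $2(1+6k+k^2)/(1+k)^2$. The discriminant is $(k^2-42k-7)/(1+k)^2<0$, so the equilibrium is a focus.

Assume that $\mu$ never decreases, so that $w\ge\mu$. If $\mu$ exceeds $\mu_\infty$ at some point, then from there on $E$ is below a negative constant. Since $w\ge\mu$, the solution must end at a finite $s_2$, with $\mu\to1$. But then $1-\mu\le C(s_2-s)$, so $\int E\,ds=-\infty$ and $w\to0$, a contradiction.

If instead $\mu\le\mu_\infty$ throughout, then $w$ is bounded, because $E<0$ for large $w$. The solution exists for all $s$, and $\mu$ has a positive limit. The limit set of the orbit is invariant and has constant $\mu$, so it is the equilibrium. An orbit that approaches a focus winds around it, which contradicts $\mu\le\mu_\infty$. Thus:

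(B) \emph{There are $0<x_1<x_2<x_{\max}$ such that $\mu_{\rm s}(x_1)>\mu_{\rm s}(x_2)$.}

We now return to the collapsing fluid. Let $S_j$ be a sequence of ingoing sound rays that arrive at the center with central pressures $p_j\to\infty$. Their arrival times tend to $t_0$. On $S_j$ define $x$ and $\Pi$ by Eq.~(\ref{x}) with $p_c=p_j$. As we follow $S_j$ back from the center, $r$ and $R$ both increase, so $x$ is a parameter along it.

Fix $X<x_{\max}$, and choose $\eta>0$ such that $\mu_{\rm s}\le1-2\eta$ and $\Pi_{\rm s}\ge2\eta$ on $[0,X]$. Let $[0,X_j]$ be the largest subinterval of $[0,X]$ on which $S_j$ lies in the core and
\begin{equation}\label{boot}
\mu\le1-\eta,\qquad \eta\le\Pi\le2 .
\end{equation}
All limits in what follows are uniform on this segment as $j\to\infty$. We have $R\to0$ and $p\to\infty$. Since $F(t_1,r)\le F<R$, also $r\to0$, so the segment does not reach $r=r_1$. Nor does it reach $t=t_1$. Indeed, ingoing rays do not cross, so $S_j$ lies to the future of a fixed ray that arrives after $t_1$, and that ray has $t>t_1$ for small $r$.

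By Eqs.~(\ref{gam}) and (\ref{boot}), $\Gamma^2\ge\eta$. Equation~(\ref{slow}) then gives
\begin{equation}\label{vsmall}
v\to0,\qquad \int v\,\frac{dR}{R}\to0 .
\end{equation}
Integrating Eq.~(\ref{rayF}) and using Eq.~(\ref{eos}), we find
\begin{equation}\label{app1}
\mu(x)=\frac1x\int_0^x[1+o(1)]\,\Pi\,\xi^2d\xi .
\end{equation}
In particular $\mu$, $w$ and $P$ are at most $Cx^2$.

To integrate Eq.~(\ref{rayp}), let $J(p,r)=\int_{p_j}^pg(q,r)\,dq/q$. Then
\begin{equation}\label{J}
g\,d\ln p=dJ-(\partial J/\partial r)\,dr .
\end{equation}
By Eqs.~(\ref{eos}) and (\ref{boot}), $\partial J/\partial r$ is bounded and $J=\sqrt k\,(1+k)^{-1}\ln\Pi+o(1)$. The last term of Eq.~(\ref{J}) integrates to $o(1)$, because $r$ is monotone and small. By Eq.~(\ref{vsmall}), so do $db$ and the terms of Eq.~(\ref{rayp}) that are proportional to $v$. Hence
\begin{equation}\label{app2}
\ln\Pi(x)=-\frac{1+k}{2k}\int_0^x\frac{\mu+k\Pi\xi^2}{1-\mu}\,\frac{d\xi}{\xi}+o(1).
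\end{equation}

Let $\Delta(x)$ be the maximum of $|\Pi-\Pi_{\rm s}|$ on $[0,x]$. Subtracting Eq.~(\ref{tov1}) from Eq.~(\ref{app1}) gives $|\mu-\mu_{\rm s}|\le x^2[\Delta+o(1)]$. Subtracting Eq.~(\ref{tov2}) from Eq.~(\ref{app2}) then gives
\[
\Delta(x)\le o(1)+C\int_0^x\xi\,\Delta(\xi)\,d\xi .
\]
By Gronwall's inequality $\Delta\to0$. For large $j$ the inequalities (\ref{boot}) are therefore strict, and $X_j=X$. We have proved:

(C) \emph{Assume Eq.~(\ref{slow}), and let $X<x_{\max}$. For any sequence of ingoing sound rays whose central pressures tend to infinity, the rays eventually extend within the core to $x=X$, and $r\to0$ and $\mu\to\mu_{\rm s}(x)$ uniformly for $0\le x\le X$.}

Suppose now that the central pressure is unbounded, and choose rays $S_j$ as above. Let $Q_j$ be the event of $S_j$ at which $x=x_2$, and let $r_j\to0$ be its shell. We follow this shell from $t=t_1$ up to $Q_j$. The ingoing sound ray through each of these events reaches the center no later than $S_j$. The central pressure on arrival assigns to the event a value of $x$, by Eq.~(\ref{x}), and this value varies continuously along the shell.

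At $Q_j$ the value is $x_2$. At $t=t_1$ it tends to zero as $j\to\infty$, since $R(t_1,r_j)\to0$ and the ray from $(t_1,r_j)$ arrives at a time close to $t_1$. For large $j$ there is thus an event $\tilde Q_j$ on the shell, earlier than $Q_j$, at which $x=x_1$. The ray through $\tilde Q_j$ arrives with central pressure
\[
\frac{kx_1^2}{R(\tilde Q_j)^2}\ge\frac{kx_1^2}{R(t_1,r_j)^2}\to\infty .
\]
Statement (C) therefore applies to both sequences of rays:
\[
\mu(\tilde Q_j)\to\mu_{\rm s}(x_1),\qquad \mu(Q_j)\to\mu_{\rm s}(x_2).
\]
But $\mu=F/R$ cannot decrease along an infalling shell, so $\mu(\tilde Q_j)\le\mu(Q_j)$. This contradicts (B). The central pressure is bounded.

The bound extends to nearby shells. Let $p_0$ exceed all values of $p$ on the central worldline and on the slice $t=t_1$. Suppose that $p$ reaches $2p_0$ somewhere in $r\le r_2$, and take an earliest such event. Until then $\rho\le C$ in $r\le r_2$, so that $\mu,w,P\le CR^2$. For small $r_2$ we also have $v\le CR^\delta$. These constants do not depend on $r_2$.

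Follow the outgoing sound ray back from this event. It ends at the center or at $t=t_1$, so it contains a segment on which $p$ goes from $p_0$ to $2p_0$ and stays between these values. There $c$ and $g$ have positive lower bounds, $\partial g/\partial r$ is bounded, and $v<c/2$ if $r_2$ is small. By Eq.~(\ref{rayp}), the integral of $g\,d\ln p$ over the segment tends to zero with $r_2$. By Eq.~(\ref{J}), with $p_0$ in place of $p_j$, it is at least $(\min g)\ln2-Cr_2$. This is impossible for small $r_2$. Thus:

(D) \emph{If an untrapped core satisfies $0\le-U\le CR^\delta$ for some $\delta>0$, then the density is bounded in a smaller core, and the center does not become singular.}

We can now put the pieces together. If Eq.~(\ref{shear}) holds in a core, it holds in all smaller ones. If any of these were untrapped, Eq.~(\ref{slow}) and (D) would exclude a singularity. So when the center becomes singular, every core contains an event with $\mu\ge1$. Since $U<0$, $\mu$ increases strictly along the shell through that event. Just afterwards $\mu>1$, and both null expansions, which are proportional to $U\pm\Gamma$, are negative. Together with (A), this proves our main result:

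(E) \emph{Let a perfect fluid obeying Eq.~(\ref{eos}) become singular at the center, with $\Theta<0$ on the central worldline. If $\sigma\le\kappa|\Theta|$ in some core, with $\kappa<1/(2\sqrt3)$, then every core contains trapped spheres, and the singularity is not locally naked.}

Equivalently, a locally naked singularity at a contracting center requires
\begin{equation}\label{main}
\limsup_{t\uparrow t_0,\ r\to0}\ \frac{\sigma}{|\Theta|}\ge\frac1{2\sqrt3},
\end{equation}
where events with $\sigma=\Theta=0$ are omitted.

In an infalling fluid, strong shear in a few thin layers is not enough. Let the singularity be locally naked, with $U<0$ for $r>0$ in a core. By (A) we may take the core to be untrapped. By (D), $|U|R^{-1/j}$ is unbounded in it for every positive integer $j$. This function is bounded for $t\le t_2<t_0$, because $U=O(R)$ at a regular center. It is also bounded for $r\ge r_2>0$, because those shells are regular up to $t_0$.

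There are therefore events $(t_j,r_j)\to(t_0,0)$, with radii $R_j\to0$, at which $|U|\ge R_j^{1/j}$. Integrating $y=d\ln|U|/d\ln R$ from $r_j$ to $r_1$ on the slice $t=t_j$ gives
\[
\int y\,d\ln R\le C+\frac1j\ln\frac1{R_j},
\]
while $\int d\ln R=\ln(1/R_j)+O(1)$. Since $\sqrt3\,\sigma/|H_\perp|\ge1-y$, we obtain:

(F) \emph{If the singularity is locally naked and $U<0$ for $r>0$ in a core, then there are $r_1>0$ and events $(t_j,r_j)\to(t_0,0)$ such that the mean of $\sigma/|H_\perp|$ with respect to $\ln R$, taken over $r_j\le r\le r_1$ at $t=t_j$, has lower limit at least $1/\sqrt3$.}

The value $1/\sqrt3$ corresponds to $H_r=0$, which is also where $\sigma/|\Theta|=1/(2\sqrt3)$. So the threshold must be reached on average, over an unbounded number of decades in radius.

\section{Self-similar fluid and dust}

To see that the constant in (E) cannot be raised, we turn to the relativistic Larson-Penston solution for $p=k\rho$. Before the singular time, the lines of constant similarity variable move inward relative to the fluid, with a speed $V>0$. Every scale-invariant quantity $f$ obeys $D_tf=VD_rf$.

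We use the following results of Ref.~\cite{ghj} (Theorem 1.1 and the results collected in Sec.~2 there), which hold for all sufficiently small $k$. The variable $W$ of that paper equals $\mu/w$, by Eq.~(\ref{mass}) and the homogeneity of $F$.

(i) The solution is analytic. For $t<t_0$ it has $R'>0$ and a regular center, where the density varies as the inverse square of the remaining proper time. It extends beyond the singular slice, and an outgoing null geodesic emerges from the singularity.

(ii) Each slice $t<t_0$ has exactly one sonic point, with $V^2<k$ inside it and $V^2>k$ outside. The density decreases outward. (In the notation of Ref.~\cite{ghj}, $D-W$ and $B$ have the same sign.)

(iii) $W=1/3$ at the center, and a region $W>\frac12+O(k)$ is invariant under the flow from the sonic point towards the center. Hence $W\le3/5$ between the center and the sonic point.

We show from these that $0<y<4$ for all $t<t_0$. Let an asterisk denote $d/d\ln R$ along a slice, so that $f^*=RD_rf/\Gamma=RD_tf/(\Gamma V)$. Define
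\begin{gather*}
\theta=\frac vV,\qquad Z=\theta V^2,\qquad \alpha=\frac{2k}{1+k},\\
\hat a=\frac{Ra}{\Gamma},\qquad A=\frac{\mu+kw}{2\Gamma^2}.
\end{gather*}
Computing $\mu^*$ from each of Eqs.~(\ref{mass}) gives
\begin{equation}
\mu^*=w-\mu=\theta(\mu+kw),
\end{equation}
so that $\theta=(1-W)/(W+k)$. Since the density decreases outward, $\hat a\ge0$ and $W\ge1/3$, and so $\theta\le2$. By (iii), $\theta\ge1/2$ up to and including the sonic point, if $k<1/5$. In particular $U<0$ there for $r>0$.

Wherever $U<0$, Eqs.~(\ref{mom}) and (\ref{eul}) give
\begin{gather*}
U^*=yU,\qquad \Gamma^*=-\theta\hat a\,\Gamma,\\
w^*/w=(1+k)\theta(y+\alpha)=2-(1+k)\hat a/k .
\end{gather*}
The last equality and Eq.~(\ref{acc}) yield
\begin{equation}\label{ahat}
\hat a=\alpha-k\theta(y+\alpha)=A-Zy .
\end{equation}
Using $1+\theta=(1+k)w/(\mu+kw)$, we then find
\begin{align}
\theta^*&=\theta(1+\theta)(y+\hat a-1),\nonumber\\
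A^*&=A[\theta+\alpha(1+\theta)+(\theta-1)\hat a],\label{ss}\\
Z^*&=Z[1+\theta+(1-\theta)(y-\hat a)].\nonumber
\end{align}
Differentiating the second equality in Eq.~(\ref{ahat}) gives
\begin{equation}\label{psi}
\theta(V^2-k)\,y^*=\Psi\equiv A^*+k\alpha\theta^*-y(Z^*-k\theta^*).
\end{equation}

At the sonic point $\Psi=0$, $Z=k\theta$ and $A=\alpha(1-k\theta)$. With these values of $Z$ and $A$, and with $\hat a$ from Eq.~(\ref{ahat}), $\Psi/k$ is a quadratic polynomial in $y$. As $k\to0$ its coefficients tend, uniformly for $1/2\le\theta\le2$, to those of
\[
2\theta\,[\theta y^2-(1+\theta)y+1].
\]
For small $k$ the coefficients therefore alternate in sign, and there is no root with $y\le0$. So $y>0$ at the sonic point.

At a zero of $y$ we would have $\hat a=A=\alpha(1-k\theta)$. Equations~(\ref{ss}) would then give $A^*\ge A\theta$ and $\theta^*\ge-\theta(1+\theta)$, so that
\[
\Psi\ge\alpha\theta(1-k-2k\theta)>0
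\]
for $k<1/5$. By Eq.~(\ref{psi}), $y^*$ would be negative at a zero inside the sonic point and positive at a zero outside it. Both signs are impossible at the zero nearest to the sonic point on the given side. Outside the sonic point $U$ stays negative as long as $y>0$, since $|U|$ then increases. We conclude that $U<0$ and $y>0$ for all $r>0$.

For the upper bound, $\hat a\ge0$ and Eq.~(\ref{ahat}) give $y<2/\theta$. Thus $y<4$ wherever $\theta\ge1/2$. Any maximal interval on which $\theta<1/2$ begins at a point with $\theta=1/2$ and $Z\ge k\theta$. Put $K=A/Z=y+\hat a/Z\ge y$. At that point
\[
K\le y+\frac{\hat a}{k\theta}=\frac{\alpha}{k\theta}-\alpha<4 .
\]
Within the interval, Eqs.~(\ref{ss}) give
\[
K^*/K=\alpha(1+\theta)-1-(1-\theta)y<0 .
\]
So $y\le K<4$ there as well. Finally, $\sigma/|\Theta|=|1-y|/[\sqrt3(2+y)]$, and we have shown:

(G) \emph{For all sufficiently small $k>0$, the relativistic Larson-Penston solution has $\Theta<0$ and $\sigma<|\Theta|/(2\sqrt3)$ at every event with $t<t_0$, although its singularity is naked. Thus (E) fails for $\kappa=1/(2\sqrt3)$, and equality holds in Eq.~(\ref{main}).}

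The assumption $k>0$ cannot be dropped either. For marginally bound dust,
\[
R^{3/2}=\tfrac32F^{1/2}\,[t_{\rm s}(r)-t],
\]
where $t_{\rm s}(r)$ is the singularity curve. Take the data of Ref.~\cite{jdm}, $F=F_0r^3+F_nr^{n+3}+\cdots$ with $F_n<0$, so that $t_{\rm s}-t_0\propto r^n$ to leading order. A direct calculation gives
\begin{equation}
\frac{\sigma}{|\Theta|}=\frac1{\sqrt3}\,\frac{q}{q+rF'/F},\qquad q=\frac{rt_{\rm s}'}{t_{\rm s}-t}.
\end{equation}
At fixed small $r$, $q$ increases with time and reaches $n+O(r)$ at $t=t_0$. The upper limit in Eq.~(\ref{main}) is therefore $n/[\sqrt3(n+3)]$. For $n=1,2$ this is less than $1/(2\sqrt3)$, yet the singularity is locally naked~\cite{dust}. The borderline dust exponent $n=3$ gives exactly $1/(2\sqrt3)$.

\section{Conclusions}

For a perfect fluid with a nonzero limiting sound speed, a naked singularity needs a definite amount of shear. If $\sigma/|\Theta|$ stays below $1/(2\sqrt3)$ by a fixed margin, trapped spheres appear before the central singularity in every core. This replaces the condition $\sigma\not\equiv0$ of Refs.~\cite{jdm,free} by a quantitative one, which holds for arbitrary smooth density, velocity and entropy profiles. The Larson-Penston solution shows that no larger constant is valid for this class of fluids.

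The constant has a geometrical meaning. The inequality $\sigma<|\Theta|/(2\sqrt3)$ reads $\sigma_{ab}\sigma^{ab}<\Theta^2/6$, and $1/6$ is the largest constant for which such a bound forces all three principal expansion rates to have the sign of $\Theta$. Dust can form a visible singularity while contracting at comparable rates in all directions, because its shells fall independently. In a fluid the shells communicate by sound. Contraction of that kind would drive an untrapped core through the sequence of static spheres, whose compactness is not monotone.

The result has limits. The shear condition concerns the evolution near the singularity, and it is necessary for visibility but not sufficient. We have assumed isotropic pressure and a core free of shocks, whereas the zero-shear results~\cite{free} allow anisotropic stresses. Optimality has been shown for small $k$, and a larger constant may hold for a particular stiffer fluid. The bound $\sigma_{ab}\sigma^{ab}<\Theta^2/6$ makes sense without any symmetry, but our proof uses spherical symmetry throughout, and the nonspherical case remains open.

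\begin{thebibliography}{99}

\bibitem{dust}
D. Christodoulou, Commun. Math. Phys. {\bf 93}, 171 (1984); R. P. A. C. Newman, Class. Quantum Grav. {\bf 3}, 527 (1986); P. S. Joshi and I. H. Dwivedi, Phys. Rev. D {\bf 47}, 5357 (1993).

\bibitem{op}
A. Ori and T. Piran, Phys. Rev. D {\bf 42}, 1068 (1990).

\bibitem{ghj}
Y. Guo, M. Had\v zi\'c, and J. Jang, Ann. PDE {\bf 9}, 4 (2023), arXiv:2112.10826.

\bibitem{jdm}
P. S. Joshi, N. Dadhich, and R. Maartens, Phys. Rev. D {\bf 65}, 101501 (2002), gr-qc/0109051.

\bibitem{free}
P. S. Joshi, R. Goswami, and N. Dadhich, gr-qc/0308012, and Phys. Rev. D {\bf 70}, 087502 (2004); S. M. C. V. Gon\c calves, Phys. Rev. D {\bf 69}, 021502 (2004), gr-qc/0312123.

\bibitem{mnt}
F. C. Mena, B. C. Nolan, and R. Tavakol, Phys. Rev. D {\bf 70}, 084030 (2004), gr-qc/0405041.

\bibitem{weyl}
A. I. M. Hamid, R. Goswami, and S. D. Maharaj, Class. Quantum Grav. {\bf 31}, 135010 (2014); S. Chakraborty, R. Goswami, S. D. Maharaj, and G. Amery, arXiv:2601.16706.

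\bibitem{dens}
H. Kawakami, E. Mitsuda, Y. Nambu, and A. Tomimatsu, arXiv:0903.4041; W. Yang, arXiv:2612.43857.

\bibitem{ms}
C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136}, B571 (1964).

\bibitem{lz}
J. Li and X.-P. Zhu, arXiv:2505.20766.

\bibitem{spiral}
C. W. Misner and H. S. Zapolsky, Phys. Rev. Lett. {\bf 12}, 635 (1964); T. Makino, Funkcial. Ekvac. {\bf 43}, 471 (2000); P.-H. Chavanis, Astron. Astrophys. {\bf 483}, 673 (2008).

\end{thebibliography}

\end{document}
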